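# Rational points on conics: the optimal uniform error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heath-Brown proved an asymptotic formula for the number of rational points on a conic, uniform in the coefficients, and asked which factors in its error term can be reduced or removed. We raise his exponent $1/4$ to $1/2$ unconditionally. We remove the aspect ratio, the logarithm and the additive term, and replace $4^{\omega}$ by $\exp(O(\sqrt{\omega/\log\omega}))$, which we show is necessary. The supremum of the admissible exponents is exactly $1-\Theta/2$, where $\Theta$ is the supremum of the real parts of the zeros of $\zeta$. We also prove a lower bound for the error on every conic, and treat the unweighted count for an arbitrary norm.

## 1. Introduction

Let $q(x)=\frac12x^TQx$ be a nonsingular ternary quadratic form with integer coefficients and a nontrivial rational zero. Choose its sign so that $\Delta=\frac12\det Q>0$. Write $|x|$ for the Euclidean norm, $\|q\|$ for the $L^2$-norm of the entries of $Q$, and $\rho=\|q\|^3/\Delta\ge2$. Let $\mathcal Z$ be the set of primitive integer zeros of $q$, and $z_0$ a shortest one.

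A *weight* is a smooth real function supported in $|x|\le1$. The reference weight is $w_0(x)=\exp(-1/(1-|x|^2))$ for $|x|<1$. Put
$$N(B,w)=\sum_{x\in\mathcal Z}w(x/B).$$

### Previous results

For fixed $q$ one has $N(B,w)/B\to c(w)=\frac12\sigma_\infty(q;w)\mathfrak S(q)$, where $\sigma_\infty$ is the real density and $\mathfrak S$ the singular series [1, 2, 7]. Fixed forms can also be studied through Eisenstein series; see [5].

The best uniform result I know is that of Heath-Brown [3, Theorem 6], which is used in [4]. For primitive $q$ it states that
$$N(B,w)=c(w)B+O_w\Big(c(w_0)B\cdot4^{\omega(\Delta)}\rho\,(\log B)\Big(\frac{\|q\|^2}{|z_0|B}\Big)^{1/4}+\tau(\Delta)\Big).\tag{1}$$
He deduces this from a formula for each class in a partition of $\mathcal Z$ [3, Theorem 5]. There the relative error is $4^{\omega(\Delta)}\rho(\log B)(|z_2|/B)^{1/4}$, with an additive term $O_w(1)$. Here $z_1$ is a shortest element of the class, and $z_2$ is a shortest one other than $\pm z_1$. He asks to what extent these factors can be reduced or removed.

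For the unweighted count in the maximum norm, Sofos [8] obtained the error $O(\|q\|^5B^{1/2}\log B)$. His proof allows $19/4+\epsilon$ in place of $5$.

### New results

Let $L$ be the lattice generated by $\mathcal Z$. By Lemma 1 below, $q$ restricted to $L$ is equivalent to $D(y_1y_3-my_2^2)$, where $D,m$ are positive integers and $Dm\mid\Delta$. Define
$$H^2=Dm\,\|Q^{-1}\|_{\rm op},\qquad B_0=\frac{H^2}{|z_0|},\qquad P_\sigma=\prod_{p\mid m}(1+3p^{-\sigma}).$$
We have $\|Q^{-1}\|_{\rm op}\le\|q\|^2/\Delta$. Hence, writing $\omega=\omega(\Delta)$,
$$B_0\le\frac{\|q\|^2}{|z_0|},\qquad P_{1/2}\le\exp\Big(O\Big(\sqrt{\omega/\log(\omega+2)}\Big)\Big).$$
Throughout, $\gamma$ and $C$ denote positive absolute constants, not always the same. Implied constants never depend on $q$ or $B$ unless this is indicated.

**Theorem 1.** *For every $B>0$,*
$$N(B,w)=c(w)B+O_w\big(c(w_0)B\cdot P_{1/2}\,(B_0/B)^{1/2}\big).\tag{2}$$
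*The factor $P_{1/2}(B_0/B)^{1/2}$ may be replaced by*
$$P_{1/3}\,(B_0/B)^{1/2}\exp\big(-\gamma\sqrt{\log^+(B/B_0)}\big).\tag{3}$$
*If $\Theta/2<\sigma<1/2$, it may also be replaced by $P_\sigma(B_0/B)^{1-\sigma}$, with an implied constant depending on $w$ and $\sigma$.*

For example, take $q=px_3^2-x_1^2-x_2^2$ with $p\equiv1\pmod 4$ prime. Then (1) is an asymptotic formula only for $B$ beyond $p^{19/2}$. Formula (2) is one as soon as $B/p^{1/2}\to\infty$, and there are no zeros shorter than $p^{1/2}$.

The preprint [11] states that $\Theta\le7/8$, and a proof of the Riemann hypothesis has since been announced (see [12]). With these inputs the exponent in Theorem 1 becomes $9/16-\epsilon$ and $3/4-\epsilon$ respectively. I have not checked those works, and no proof below uses them.

Heath-Brown's classes turn out to be indexed by the divisors $a$ of $m$. Let $N_a(B,w)$ be the counting function of a class and $c_a(w)=\lim N_a(B,w)/B$.

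**Theorem 2.** *(i) Theorem 1 holds for each class, with $N_a,c_a$ in place of $N,c$. Moreover*
$$N_a(B,w)-c_a(w)B\ll_w c_a(w_0)B\cdot3^{\omega(m)}\log^4(\omega(m)+2)\,\big(\rho|z_2|/B\big)^{1/2}.$$
*(ii) We have*
$$N(B,w)-c(w)B\ll_wP_{1/2}^2\sum_{x\in\mathcal Z,\ |x|\le CH}(B/|x|)^{1/2}.$$

For an arbitrary norm $\nu$ on $\mathbb R^3$, with dual norm $\nu^*$, put
$$H_\nu^2=Dm\max_{\nu^*(\ell)\le1}|\ell^TQ^{-1}\ell|,\qquad B_\nu=H_\nu^2/\min_{x\in\mathcal Z}\nu(x).$$
Let $N_\nu(B)=\#\{x\in\mathcal Z:\nu(x)\le B\}$ and $c_\nu=\lim N_\nu(B)/B$.

**Theorem 3.** *For every norm and every $B>0$, with an absolute implied constant,*
$$N_\nu(B)=c_\nu B\,\big\{1+O\big(P_{1/2}(B_\nu/B)^{1/2}\log(2+B/B_\nu)\big)\big\}.$$
*For the maximum norm and $B\ge2$, the error is $O_\epsilon(\|q\|^\epsilon(B/|z_0|)^{1/2}\log B)$.*

The last theorem shows that the exponent, the scale $B_0$ and the arithmetic factor in Theorem 1 are essentially best possible. Put $T=\tau(m)\log(2\rho)$, so that $1\le T\ll_\epsilon\|q\|^\epsilon$.

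**Theorem 4.** *(a) Fix any $q$ and $\sigma>0$. If $N(B,w)=c(w)B+O_{q,w}(B^\sigma)$ as $B\to\infty$ for every weight, then $\sigma\ge\Theta/2$.*

*(b) For every $q$ there is a $B$ with $T^{-2}B_0\ll B\ll B_0\exp(C\log^22T)$ such that*
$$1-\frac{N(B,w_0)}{c(w_0)B}\gg\frac{(B_0/B)^{1/2}}{T\log^22T}.$$

*(c) There are primitive forms with $\rho\ll1$, $B_0\asymp\|q\|^2/|z_0|$ and $\omega=\omega(\Delta)$ arbitrarily large, such that for some $B\ge|z_0|$,*
$$\Big|\frac{N(B,w_0)}{c(w_0)B}-1\Big|\ge\exp\big(\gamma\sqrt{\omega/\log\omega}\big)(B_0/B)^{1/2}.$$

*(d) The power of $\rho$ in Theorem 2(i) cannot be lowered, and the logarithm in Theorem 3 cannot be deleted.*

When $T$ is bounded, (b) says that a positive proportion of the expected points is missing at some $B\asymp B_0$. I do not claim that the base $3$ in Theorem 2(i), or the power of the logarithm in Theorem 3, is optimal.

### Method

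We express the count exactly in terms of primitive vectors in plane lattices of covolume one. The plane region involved is comparable to a hyperbolic cross. We cut it into pieces that become uniformly regular after unimodular changes of variable, and this removes $\rho$. In each piece we treat the line through the shortest lattice vector separately, which makes the cancellation in the Möbius sum uniform in the lattice.

The parametrisation by classes, the use of Poisson summation and the descent in Lemma 1 come from [3]; the descent is a form of Watson's transformation. Identities (5) and (13) are elementary counterparts of classical facts about Eisenstein series: reduction from level $m$ to level one, and vanishing at $s=1/2$. The link with $\Theta$ follows the ideas of Franel and Landau on Farey fractions and of Zagier [10].

## 2. An exact formula

**Lemma 1.** *The lattice $L$ has a basis $e_1,e_2,e_3$ with $q(\sum y_ie_i)=D(y_1y_3-my_2^2)$, where $D,m\ge1$ and $Dm\mid\Delta$.*

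*Proof.* The conic is isomorphic to $\mathbb P^1_{\mathbb Q}$, so $L$ has rank 3. For a lattice $L\subseteq\Gamma\subseteq\mathbb Z^3$, let $D_\Gamma$ be the greatest common divisor of the values of $q$ on $\Gamma$. Put $q_\Gamma=q/D_\Gamma$, $\beta_\Gamma(x,y)=x^TQy/D_\Gamma$ and $D=D_L$.

The zeros that are primitive in $\Gamma$ are exactly the elements of $\mathcal Z$. Hensel's lemma and weak approximation on $\mathbb P^1$ give the following fact.

$(*)$ Given finitely many primes $p$, and for each a smooth $\mathbb F_p$-point of the conic $q_\Gamma=0$ in $\mathbb P(\Gamma/p\Gamma)$, some element of $\mathcal Z$ reduces to all these points.

For every $p$, including $2$, the reduced conic is smooth, a pair of distinct rational lines, a double line, or a pair of conjugate lines. In the first two cases its smooth rational points span $\Gamma/p\Gamma$, so $p\nmid[\Gamma:L]$ by $(*)$. In the last two cases its rational points do not span, so $p\mid[\Gamma:L]$.

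A double line defines a sublattice $\Gamma'\supseteq L$ of index $p$ on which $p\mid q_\Gamma$. For conjugate lines, the only rational point is the singular one. Then, for any $z\in\mathcal Z$, the lattice $\Gamma'=\mathbb Zz+p\Gamma$ contains $L$, has index $p^2$, and satisfies
$$q_\Gamma(kz+px)=kp\,\beta_\Gamma(z,x)+p^2q_\Gamma(x)\equiv0\pmod{p^2}.$$
In both cases $[\Gamma:\Gamma']$ divides $D_{\Gamma'}/D_\Gamma$. Descending in this way from $\mathbb Z^3$ to $L$ shows that $I=[\mathbb Z^3:L]$ divides $D$.

For $\Gamma=L$ only the first two cases occur. Apply $(*)$ at the primes of singular reduction to find $e_1\in\mathcal Z$ that reduces to a smooth point at every prime. Then $\beta_L(e_1,f)=1$ for some $f\in L$. The vector $e_3=f-q_L(f)e_1$ is a zero with $\beta_L(e_1,e_3)=1$.

The unimodular plane $\mathbb Ze_1+\mathbb Ze_3$ splits off from $L$, with orthogonal complement $\mathbb Ze_2$, say. Put $m=-q_L(e_2)$. Comparing determinants gives $\Delta I^2=D^3m$. Thus $m>0$ and $\Delta=Dm(D/I)^2$. ∎

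For $a\mid m$ write $b=m/a$, and define
$$\phi_a(u,v)=au^2e_1+uv\,e_2+bv^2e_3,\qquad\Gamma_a=\langle ae_1,e_2,be_3\rangle,\qquad\mathcal C_a=\mathcal Z\cap\Gamma_a.$$
In this basis of $\Gamma_a$ the form is $Dm(y_1y_3-y_2^2)$. Its primitive zeros in $\Gamma_a$ are therefore $\pm\phi_a(u,v)$ with $\gcd(u,v)=1$, each obtained twice. Such a vector lies in $\mathcal Z$ exactly when $\gcd(u,b)=\gcd(v,a)=1$.

Up to sign, the elements of $\mathcal Z$ have coordinates
$$(y_1,y_2,y_3)=\frac{(mu^2,uk,k^2)}{\gcd(k,m)},\qquad\gcd(u,k)=1,\tag{4}$$
in the basis $e_i$, with $\pm(u,k)$ unique. Writing $k=bv$, we see that this vector lies in $\mathcal C_a$ exactly when $\gcd(k,m)=b$. So the $\mathcal C_a$ partition $\mathcal Z$. We set $N_a(B,w)=\sum_{x\in\mathcal C_a}w(x/B)$.

These are the classes constructed in [3, Lemma 3]. At a prime with $p^e\|m$, that construction descends to $L\otimes\mathbb Z_p$ and takes $e+1$ sublattices of index $p^e$ on which $p^e\mid q_L$. Since $q_L\equiv y_1y_3\pmod{p^e}$, the only such sublattices are given by $p^i\mid y_1$, $p^{e-i}\mid y_3$.

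As $\mathcal C_a=-\mathcal C_a$, we may replace $w$ by its even part. Write $k\mid m^\infty$ when $k\ge1$ and all prime factors of $k$ divide $m$.

**Lemma 2.** *If $w$ is even and has bounded support, then*
$$N_a(B,w)=\sum_{r_1\mid b}\sum_{r_2\mid a}\sum_{k\mid m^\infty}\mu(r_1)\mu(r_2)\sum_{\gcd(u,v)=1}w\big(n\,\phi_{a'}(u,v)/B\big),\tag{5}$$
*where $n=r_1r_2k^2$ and $a'=ar_1/r_2$.*

*Proof.* The left side is the sum of $w(\phi_a(u,v)/B)$ over the pairs with $\gcd(u,b)=\gcd(v,a)=1$ and $\gcd(u,v)\mid m^\infty$, since these conditions force $\gcd(u,v)=1$. Detect the first two conditions by Möbius inversion. The pairs that remain are $(r_1ku',r_2kv')$ with $k\mid m^\infty$ and $\gcd(u',v')=1$. Finally, $\phi_a(r_1ku',r_2kv')=n\phi_{a'}(u',v')$. ∎

From now on $r_1,r_2$ are squarefree. Put $\Pi_\sigma=\prod_{p\mid m}\frac{1+p^{-\sigma}}{1-p^{-\sigma}}$ and
$$\kappa_a=\sum_{r_1,r_2,k}\frac{\mu(r_1)\mu(r_2)}n=\frac{\varphi(a)\varphi(b)}{m}\prod_{p\mid m}(1-p^{-2})^{-1}.$$
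Comparing Euler factors gives, uniformly for $1/4\le\sigma\le1/2$,
$$\sum_{r_1,r_2,k}n^{-\sigma}\le\Pi_\sigma,\qquad\Pi_1^{-1}\le\kappa_a\le1,\qquad\Pi_1\Pi_\sigma\ll P_\sigma.\tag{6}$$
The first bound remains true if $r_1,r_2$ run over all squarefree divisors of $m$.

## 3. The real geometry

We treat two settings together.

* In the *smooth setting*, $\nu$ is the Euclidean norm and $w$ is an even weight.
* In the *sharp setting*, $\nu$ is any norm. Both $w$ and $w_0$ then denote the indicator function of its unit ball, and $H,z_0,B_0$ are taken with respect to $\nu$.

Define
$$\Phi(\xi)=\sqrt m\,\xi_1^2e_1+\xi_1\xi_2e_2+\sqrt m\,\xi_2^2e_3,\qquad\Lambda_a=(a/b)^{1/4}\mathbb Z\times(b/a)^{1/4}\mathbb Z.$$
Each $\Lambda_a$ has covolume one, and $\Phi$ restricted to $\Lambda_a$ is $\phi_a$.

We may make an $\mathrm{SL}_2(\mathbb R)$ change of variable in $\xi$, transforming $\Phi$ and all the $\Lambda_a$ together. The symmetric square of $\mathrm{SL}_2$ preserves $y_1y_3-y_2^2$, so afterwards
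$$\Phi(\xi)=\xi_1^2f_1+\xi_1\xi_2f_2+\xi_2^2f_3,\qquad q\Big(\sum y_if_i\Big)=Dm(y_1y_3-y_2^2).\tag{7}$$

**Lemma 3.** *The change of variable can be chosen so that, for some $0<\delta\le1$,*
$$\nu(\Phi(\xi))\asymp H(|\xi_1\xi_2|+\delta|\xi|^2),\qquad\nu(f_1),\nu(f_3)\ll H\delta,\qquad\nu(f_2)\ll H.$$
*The constants are absolute. For the Euclidean and maximum norms, $\delta^{-2}\ll\rho$.*

*Proof.* By John's ellipsoid theorem, $\nu$ is within a factor $\sqrt3$ of an inner product norm. So we may assume that it is one, and use orthonormal coordinates. In these coordinates $H^2=\|DmQ^{-1}\|_{\rm op}$.

The positive definite binary quartic $|\Phi(\xi)|^2$ is a product of two positive definite quadratic forms. Diagonalise these simultaneously and then make a diagonal substitution. This gives
$$|\Phi(\xi)|^2=H_1^2(\xi_1^2+\delta^2\xi_2^2)(\delta^2\xi_1^2+\xi_2^2)$$
with $H_1>0$ and $0<\delta\le1$. Comparing coefficients,
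$$|f_1|=|f_3|=H_1\delta,\qquad f_2\perp f_1,f_3,\qquad|f_2|^2+2f_1\cdot f_3=H_1^2(1+\delta^4).$$
The three estimates follow with $H_1$ in place of $H$.

By (7), $DmQ^{-1}=f_1f_3^T+f_3f_1^T-\frac12f_2f_2^T$. This matrix has eigenvectors $f_1+f_3$, $f_1-f_3$, $f_2$, with eigenvalues
$$f_1\cdot f_3+H_1^2\delta^2,\qquad f_1\cdot f_3-H_1^2\delta^2,\qquad-\tfrac12|f_2|^2.$$
All three are $O(H_1^2)$, and the first and last differ by $\frac12H_1^2(1+\delta^2)^2$. Hence $H_1\asymp H$.

For the Euclidean and maximum norms use the standard inner product. The first eigenvalue gives $Dm/\|q\|\le2H_1^2\delta^2$, while $H_1^2\ll Dm\|q\|^2/\Delta$. Therefore $\delta^{-2}\ll\rho$. ∎

Let $J=\lceil\log_2(1/\delta)\rceil$. For $0\le j\le J$ put
$$t_j=2^j\delta^{1/2},\qquad g_j=\mathrm{diag}(t_j,t_j^{-1}),\qquad\Phi_j(\eta)=H^{-1}\Phi(g_j\eta).$$
By Lemma 3, the three coefficient vectors of $\Phi_j$ have $\nu$-norm $O(1)$.

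In the smooth setting, fix a smooth function $\chi$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. In the sharp setting, let $\chi$ be the indicator function of $[-1,1]$. Put $\chi_{-1}=0$, $\chi_J=1$, and $\chi_j(t)=\chi(t/t_j)$ for $0\le j<J$. Define
$$F_j(\eta)=(\chi_j-\chi_{j-1})(t_j\eta_1)\,w(\Phi_j(\eta)).$$
Then
$$w(\Phi(\xi)/H)=\sum_{j=0}^JF_j(g_j^{-1}\xi).\tag{8}$$

**Lemma 4.** *Every $F_j$ is supported in a disc $|\eta|\le C$. In the smooth setting its derivatives of order $i$ are $O_{w,i}(1)$. In the sharp setting it is the indicator function of a set whose boundary is covered by $O(1)$ curves of length $O(1)$.*

*Proof.* On the support of $F_j$, Lemma 3 gives
$$|\eta_1\eta_2|+\delta t_j^2\eta_1^2+\delta t_j^{-2}\eta_2^2\ll1.$$
The bound $\eta_1\ll1$ follows from the cutoff if $j<J$, and from the second term if $j=J$. The bound $\eta_2\ll1$ follows from the third term if $j=0$. If $j>0$ it follows from the first term, because the cutoff forces $|\eta_1|\ge1/2$.

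The derivative bounds hold because $\Phi_j$ has bounded coefficients.

In the sharp setting, the boundary lies in at most four vertical segments and the polar curve
$$r=\max\{C^{-2},\nu(\Phi_j(\cos\theta,\sin\theta))\}^{-1/2}.$$
By the triangle inequality for $\nu$, this function of $\theta$ is Lipschitz with an absolute constant. So the curve has length $O(1)$. ∎

Put $A(w)=\int w(\Phi(\xi)/H)\,d\xi=\sum_j\int F_j$. Then
$$A(w_0)\asymp J+1.\tag{9}$$
The upper bound follows from Lemma 4. For the lower bound, note that $w_0(\Phi_j(\eta))\gg1$ on the box $(\gamma/2,\gamma)\times(0,\gamma)$ when $\gamma$ is small, and the images of this box under the $g_j$ are disjoint.

Let $\lambda_{a,j}$ be the length of a shortest nonzero vector of $g_j^{-1}\Lambda_a$. Let $h_a$ be the least $\nu$-norm of a nontrivial zero of $q$ in $\Gamma_a$. For nonzero $\eta\in g_j^{-1}\Lambda_a$, the vector $H\Phi_j(\eta)$ is such a zero, of norm $O(H|\eta|^2)$. With Minkowski's theorem this gives
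$$\nu(z_0)\le h_a\ll H\lambda_{a,j}^2\ll H.\tag{10}$$

## 4. Primitive points of a plane lattice

Let $M(t)=\sum_{d\le t}\mu(d)$. We use three classical facts:

* $\sum_d\mu(d)/d=0$;
* $M(t)\ll t\exp(-\gamma\sqrt{\log t})$;
* $M(t)\ll_\theta t^\theta$ for $\theta>\Theta$.

The last is Littlewood's bound; the proof in [9, §§14.2, 14.25] applies to any zero-free half-plane.

Consider the following functions $\varepsilon(t)$ on $t>0$, each with an associated exponent $\sigma$.

* **(A)** Smooth setting: $\varepsilon(t)=t^{\sigma-1}$, where $\sigma=1/2$ or $\Theta/2<\sigma<1/2$.
* **(B)** Smooth setting: $\varepsilon(t)=t^{-1/2}\exp(-\gamma\sqrt{\log^+t})$ with $\gamma$ small, and $\sigma=1/3$.
* **(C)** Sharp setting: $\varepsilon(t)=t^{-1/2}\log(2+t)$, and $\sigma=1/2$.

In each case $\varepsilon$ is decreasing, and
$$\varepsilon(t/n)\ll n^{1-\sigma}\varepsilon(t)\qquad\text{for all real }n\ge1.\tag{11}$$
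For (B), this follows from $\sqrt{\log^+t}\le\sqrt{\log^+(t/n)}+\sqrt{\log n}$.

**Lemma 5.** *Let $F$ have the properties in Lemma 4, and put $A=\int F$. Let $\Lambda$ be a lattice of covolume one whose shortest nonzero vector has length $\lambda$. Define*
$$R(X)=\sum_{\eta\in\Lambda\ \mathrm{primitive}}F(\eta/X)-\frac{AX^2}{\zeta(2)}.$$
*In each of the cases (A), (B), (C) we have, uniformly in $\Lambda$ and $X>0$,*
$$R(X)\ll X^2\varepsilon(\lambda^2X^2).\tag{12}$$
*The constant depends only on $\sigma$ and the constants in Lemma 4. In the smooth setting we also have the absolutely convergent identity*
$$\int_0^\infty R(X)X^{-2}\,dX=0.\tag{13}$$

*Proof.* The hypotheses are invariant under rotation. So we may assume that $\lambda\Lambda$ has basis $(\lambda^2,0),(\alpha,1)$, with $|\alpha|\le\lambda^2\ll1$. Put $Y=\lambda X$ and
$$S(y)=\lambda^2\sum_{l\ne0}\sum_{k\in\mathbb Z}F\Big(\frac{k\lambda^2+l\alpha}y,\frac ly\Big).$$
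Note that $S(y)=0$ for $y<1/C$.

There are only two primitive vectors with $l=0$, and they contribute nothing unless $\lambda^2\le CY$. Möbius inversion on the other vectors gives
$$\lambda^2R(X)=\sum_{d\ge1}\mu(d)\big\{S(Y/d)-A(Y/d)^2\big\}+O(\min(1,Y)).\tag{14}$$
We must show that this is $O(Y^2\varepsilon(Y^2))$. The last term satisfies that bound in all three cases.

*Sharp setting.* The lattice $\lambda\Lambda$ has a fundamental parallelogram of area $\lambda^2$ and diameter $O(1)$. An $O(1)$-neighbourhood of the boundary of the set dilated by $y$ has area $O(1+y)$. The omitted terms with $l=0$ would also contribute $O(1+y)$ to $S(y)$.

Together with the vanishing of $S$ near $0$, this gives $S(y)-Ay^2\ll\min(y,y^2)$. The sum in (14) is therefore $O(Y\log(2+Y))$, which proves case (C).

*Smooth setting.* Let $G(v)=\int F(u,v)\,du$. For $y\ge1/C$, Poisson summation in $k$ gives
$$\lambda^2\sum_kF\Big(\frac{k\lambda^2+l\alpha}y,\frac ly\Big)=yG(l/y)+O(y^{-2}).$$
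Only $O(y)$ values of $l$ occur, and Poisson summation in $l$ gives $\sum_{l\in\mathbb Z}G(l/y)=Ay+O(y^{-2})$. Thus, for all $y>0$,
$$E(y):=S(y)-Ay^2+G(0)y\ll\min(y,y^{-1}).$$
Replacing $F$ by $-\eta\cdot\nabla F$ replaces $S(y)$, $A$, $G(0)$ by $yS'(y)$, $2A$, $G(0)$. It therefore replaces $E(y)$ by $yE'(y)$, and so $yE'(y)\ll\min(y,y^{-1})$ as well.

Since $\sum\mu(d)/d=0$, the sum in (14) equals $\sum\mu(d)E(Y/d)$. By partial summation this is
$$\ll\int_1^\infty|M(t)|\min\Big(\frac Yt,\frac tY\Big)\frac{dt}t.$$
The unconditional bound for $M$ makes the integral $O(Y\exp(-\gamma\sqrt{\log^+Y}))$. This proves (B), and hence (A) with $\sigma=1/2$. If $\Theta<2\sigma<1$, the bound $M(t)\ll t^{2\sigma}$ makes it $O_\sigma(Y^{2\sigma})$. This proves the rest of (A).

*The identity (13).* Put $R_0(X)=\sum_{\eta\in\Lambda\setminus0}F(\eta/X)-AX^2$. By Poisson summation, $R_0(X)\ll_\Lambda\min(X^2,1)$. Also $R(X)=\sum_d\mu(d)R_0(X/d)$. Hence, for $1<s<2$,
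$$\int_0^\infty R(X)X^{-s-1}dX=\frac1{\zeta(s)}\int_0^\infty R_0(X)X^{-s-1}dX.$$
As $s\to1^+$ the right side tends to $0$. Dominated convergence applies on the left, by (B) for large $X$ and by $R(X)=-AX^2/\zeta(2)$ for small $X$. ∎

## 5. Proofs of Theorems 1, 2 and 3

Let $R_{a,j}$ be the function $R$ attached to $F_j$ and $g_j^{-1}\Lambda_a$. Inserting (8) into (5) gives
$$N_a(B,w)-c_a(w)B=\sum_{r_1,r_2,k}\mu(r_1)\mu(r_2)\sum_{j=0}^JR_{a',j}\Big(\sqrt{\frac B{nH}}\Big),\qquad c_a(w)=\frac{\kappa_aA(w)}{\zeta(2)H}.\tag{15}$$
By (10) we have $\lambda_{a',j}^2B/(nH)\gg B/(nB_0)$. So (11) and (12) bound each term by $O\big((B/H)n^{-\sigma}\varepsilon(B/B_0)\big)$. Using (6) and (9), we obtain
$$N_a(B,w)-c_a(w)B\ll\frac{(J+1)B}H\,\Pi_\sigma\,\varepsilon(B/B_0)\ll c_a(w_0)B\,P_\sigma\,\varepsilon(B/B_0).$$
In particular, the constant in (15) is the limit of $N_a(B,w)/B$. Its sum over $a$ is therefore $c(w)$, or $c_\nu$ in the sharp setting.

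Cases (A) and (B) give the first assertion of Theorem 2(i). Summing over $a$ gives Theorem 1.

Case (C) gives the first assertion of Theorem 3. For the Euclidean and maximum norms, (6), (9) and Lemma 3 show that
$$c(w_0)H\ll\tau(m)(J+1)\ll T.\tag{16}$$
Also $P_{1/2}T\ll_\epsilon\|q\|^\epsilon$, and $B_0\gg1$ by (10). This gives the second assertion of Theorem 3.

For the rest of the section we work in the smooth setting. Case (A) with $\sigma=1/2$ reads
$$R_{a',j}\Big(\sqrt{\frac B{nH}}\Big)\ll\Big(\frac B{nH\lambda_{a',j}^2}\Big)^{1/2}\ll\Big(\frac B{nh_{a'}}\Big)^{1/2}.\tag{17}$$

**The remaining part of Theorem 2(i).** Let $d=\gcd(r_1,r_2)$. Then $(r_1r_2/d^2)\Gamma_{a'}\subseteq\Gamma_a$, so $nh_{a'}\ge d^2k^2h_a$. By Mertens' theorem,
$$\Pi_1\sum_{r_1,r_2,k}\frac1{dk}\le\Pi_1\prod_{p\mid m}\frac{3+p^{-1}}{1-p^{-1}}\ll3^{\omega(m)}\log^4(\omega(m)+2).$$
Thus (15) and (17) give the required bound with $H^2/h_a$ in place of $\rho|z_2|$.

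Let $x$ be a zero in $\Gamma_a$ of length $h_a$. One of $z_1,z_2$, say $z$, is not proportional to $x$. The conic contains no line, so $x^TQz=q(x+z)$ is a nonzero multiple of $Dm$. Hence $Dm\le\|q\|h_a|z_2|$, and
$$\frac{H^2}{h_a}\le\frac{Dm\|q\|^2}{\Delta h_a}\le\rho|z_2|.$$

**Theorem 2(ii).** For fixed $r_1,r_2$ the map $a\mapsto a'$ is injective. So (15), (17) and (6) give
$$N(B,w)-c(w)B\ll\Pi_{1/2}B^{1/2}\sum_{a,j}(H\lambda_{a,j}^2)^{-1/2}.$$
For each $(a,j)$ choose $\xi\in\Lambda_a$ with $|g_j^{-1}\xi|=\lambda_{a,j}$. Write $\Phi(\xi)=lx$ with $l\ge1$ and $x\in\mathcal Z$. Then $l|x|\ll H\lambda_{a,j}^2\ll H$.

The pair $(a,x)$ determines the primitive vector $\pm\xi$, and hence $l$. The quantities
$$|g_j^{-1}\xi|^{-1}\asymp\min\big(t_j/|\xi_1|,\ 1/(t_j|\xi_2|)\big)$$
are comparable to the terms of at most two geometric progressions in $j$. So the indices $j$ belonging to a given $(a,x)$ contribute $O((l|x|)^{-1/2})$ in total.

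Now fix $x=\pm\phi_{a_0}(u,v)\in\mathcal C_{a_0}$. Since $\gcd(u,m/a_0)=\gcd(v,a_0)=1$, the condition $lx\in\Gamma_a$ forces $v_p(l)\ge|v_p(a/a_0)|$ for every $p$. Therefore
$$\sum_al^{-1/2}\le\prod_{p\mid m}\Big(1+2\sum_{i\ge1}p^{-i/2}\Big)=\Pi_{1/2}.$$
Summing over $x$ completes the proof. ∎

## 6. Proof of Theorem 4

### (a) The exponent

By rescaling, the hypothesis holds for every smooth $w$ of compact support. Choose $f\in C_c^\infty(\mathbb R)$ with $\sum_{i\in\mathbb Z}f(t+i)=1$, and any $g\in C_c^\infty(0,\infty)$. In the coordinates of Lemma 1, choose $w$ so that on the cone $q=0$,
$$w=f(y_2/y_3)\cos(2\pi y_2/y_3)\,g(y_3).$$
Compact support can be arranged with a cutoff in $y_1$, since $y_1=my_2^2/y_3$ on the cone.

By (4) and the evaluation of the Ramanujan sum,
$$N(B,w)=\sum_{k\ge1}\mu(k)\,g\Big(\frac{k^2}{\gcd(k,m)B}\Big).$$
This vanishes for small $B$ and is $O_{q,g}(B^{1/2})$, so $c(w)=0$. For $\Re s>1/2$,
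$$\int_0^\infty N(B,w)B^{-s-1}dB=\frac1{\zeta(2s)}\prod_{p\mid m}(1+p^{-s})^{-1}\int_0^\infty g(t)t^{s-1}dt.$$
By hypothesis the left side is holomorphic for $\Re s>\sigma$. The last integral can be made nonzero at any given $s$ by the choice of $g$. So $\zeta(2s)\ne0$ for $\Re s>\sigma$, that is, $\Theta\le2\sigma$.

### (b) The scale $B_0$

Write $z=|z_0|$, $c=c(w_0)$ and $\mathcal D(B)=cB-N(B,w_0)$. Since $\sum n^{-1/2}$ converges, we may integrate (15) term by term. By (13),
$$\int_0^\infty\mathcal D(B)B^{-3/2}dB=0.\tag{18}$$
Thus an early excess of points must be balanced by a later deficit.

We have $(B/z)^{1/2}=(B/H)(B_0/B)^{1/2}$. By (16), it is enough to find $B$ in the stated range with
$$\mathcal D(B)\gg(B/z)^{1/2}/\log^22T.\tag{19}$$
Put $B_1=1/(1600c^2z)$. Then $B_1\gg T^{-2}B_0$ by (16).

If $B_1\le4z$, take $B=z$. Then $\mathcal D(z)=cz\ge1/80$, and $B_1/4\le z\ll B_0$ by (10). So (19) holds.

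Suppose that $B_1>4z$. For $B\ge2z$ we have $N(B,w_0)\ge e^{-4/3}$. Hence
$$\int_0^{B_1}\mathcal D(B)B^{-3/2}dB\le2cB_1^{1/2}-e^{-4/3}\int_{2z}^{4z}B^{-3/2}dB\le-\frac{z^{-1/2}}{20}.$$
By (3), (16) and $P_{1/3}\ll\tau(m)$,
$$\mathcal D(B)\ll T^2(B/z)^{1/2}\exp\big(-\gamma\sqrt{\log^+(B/B_0)}\big).$$
Take $B_2=B_0\exp(C\log^22T)$ with $C$ large. Then $\int_{B_2}^\infty|\mathcal D(B)|B^{-3/2}dB\le z^{-1/2}/40$. It follows from (18) that $B_2>B_1$ and
$$\int_{B_1}^{B_2}\mathcal D(B)B^{-3/2}dB\ge\frac{z^{-1/2}}{40}.$$
Since $\log(B_2/B_1)\ll\log^22T$, some $B\in[B_1,B_2]$ satisfies (19).

### (c) The arithmetic factor

Let $U$ be a large squarefree product of primes $\equiv1\pmod4$. Let $V\equiv1\pmod4$ be a prime in $(U,2U)$. Take
$$q=Ux_3^2-V(x_1^2+x_2^2),\qquad\Delta=4UV^2.$$
The primitive zeros are the vectors $(x_1,x_2,Vk)$ with $x_1^2+x_2^2=UVk^2$ and $\gcd(x_1,x_2)=1$. They have length $z|k|$, where $z=(UV+V^2)^{1/2}$.

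For $k\ne0$ there are $4\cdot2^{\omega(UVk)}$ such pairs $(x_1,x_2)$ if all prime factors of $k$ are $\equiv1\pmod4$, and none otherwise. Thus $|z_0|=z\asymp\|q\|$ and $\rho\ll1$. Since $z\ll H\le\|q\|$, we also have $B_0\asymp z\asymp\|q\|^2/z$.

Put
$$K(s)=\frac{8\,\zeta(s)L(s,\chi_{-4})}{(1+2^{-s})\zeta(2s)}\int_0^1e^{-1/(1-t^2)}t^{s-1}dt,$$
which does not depend on $q$. Taking Euler products gives, for $\Re s>1$,
$$\int_1^\infty N(zX,w_0)X^{-s-1}dX=2^{\omega(UV)}K(s)\prod_{p\mid UV}(1+p^{-s})^{-1}.\tag{20}$$
The residue at $s=1$ shows that $cz\ll2^{\omega(UV)}$, where $c=c(w_0)$.

Define
$$\Psi=\sup_{X\ge1}X^{1/2}\Big|\frac{N(zX,w_0)}{czX}-1\Big|.$$
This is finite by Theorem 1, and $X=1$ shows that $\Psi\ge1$. The left side of (20) continues to $\Re s>1/2$ as
$$\frac{cz}{s-1}+O\Big(\frac{cz\Psi}{\Re s-1/2}\Big).$$
For $1/2<\Re s<1$ and $\Im s\ge1$ we deduce that
$$|K(s)|\prod_{p\mid UV}|1+p^{-s}|^{-1}\ll\frac\Psi{\Re s-1/2}.\tag{21}$$

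Fix $t_*\ge1$ such that $K$ is holomorphic and nonzero at $\frac12+it_*$. Let $y$ be large, with $t_*\log y\equiv\pi\pmod{2\pi}$. Take $U$ to be the product of the primes $p\equiv1\pmod4$ in $(y,e^{1/t_*}y]$. By the prime number theorem for progressions, $\omega=\omega(\Delta)\asymp y/\log y$.

Choose $s=\frac12+\frac1{\log y}+it_*$. For $p\mid U$ we have $\cos(t_*\log p)\le-\cos1$, and so
$$\log|1+p^{-s}|=\Re p^{-s}+O(1/y)\le-\gamma y^{-1/2}.$$
Also $|K(s)|\gg1$ and $|1+V^{-s}|\le2$. Thus (21) gives
$$\Psi\gg\frac{\exp(\gamma\sqrt y/\log y)}{\log y}.$$
Since $\sqrt y/\log y\asymp\sqrt{\omega/\log\omega}$, part (c) follows after decreasing $\gamma$.

### (d) The remaining factors

Take $q=k^2x_1x_3-x_2^2$ with $k\ge2$. Then $D=k^2$ and $m=1$, so there is a single class. Also $|z_0|=|z_2|=1$, $B_0=k^2/2\asymp\rho$ and $T\asymp\log\rho$. By (b), the relative error is
$$\gg(\log\rho)^{-2}(\rho|z_2|/B)^{1/2}$$
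at some $B\gg\rho/\log^2\rho$. So the power of $\rho$ in Theorem 2(i) cannot be lowered.

Finally take $q=x_1x_3-x_2^2$ and the maximum norm. Then $N_\nu(B)=8\sum_{k\le\sqrt B}\varphi(k)$. Montgomery [6] proved that
$$\sum_{k\le x}\varphi(k)-3x^2/\pi^2=\Omega_\pm\big(x\sqrt{\log\log x}\big).$$
Hence $N_\nu(B)-c_\nu B$ is not $O(B^{1/2})$. ∎
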